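\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Signs of Hecke eigenvalues determine Siegel eigenforms in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Siegel cuspidal eigenform of full level, degree $n\ge2$ and weight at least $2n$ is determined among all such forms by the signs of its Hecke eigenvalues, provided that one of its Satake parameters has absolute value one. This condition always holds in odd degree, and it cannot be dropped in general. The proof uses Arthur's classification, Frobenius tori and Newton polytopes. We also treat prime indices: over any number field, two distinct tempered self-dual cuspidal representations of general linear groups have eigenvalues of opposite sign at infinitely many primes, the first of which is polynomially bounded in the conductor. In degree two this answers a question of Kumar, Meher and Shankhadhar.
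\end{abstract}

\maketitle

\section{Introduction}

Multiplicity one theorems assert that an eigenform can be recovered from its Hecke eigenvalues. This article is about recovering it from their signs alone. Let $S_k(\Gamma_n)$ be the space of Siegel cusp forms of weight $k$ for $\Gamma_n={\rm Sp}_{2n}(\Z)$. For an eigenform $F\in S_k(\Gamma_n)$, write the eigenvalue of the Hecke operator $T(N)$ as
$$
N^{nk/2-n(n+1)/4}\lambda_F(N).
$$
The function $\lambda_F$ is real and multiplicative.

Kowalski, Lau, Soundararajan and Wu \cite{klsw} showed that an elliptic newform is determined by the signs of its eigenvalues at primes. Matom\"aki \cite{mat} sharpened this, and Booker \cite{boo} has recently treated linear combinations of newforms. In degree two, Saito--Kurokawa lifts have only positive eigenvalues \cite{bre}, while the eigenvalues of all other eigenforms change sign \cite{koh}. Kumar, Meher and Shankhadhar \cite{kms} proved that the latter forms are determined by the signs of $\lambda_F(N)$, $N\ge 1$. This leaves two questions, the second of which is raised in \cite{kms}:
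\begin{gather}
\text{\em Do the signs determine Siegel eigenforms of higher degree?}\label{q1}\\
\text{\em Beyond ${\rm GL}_2$, are the signs at primes enough?}\label{q2}
\end{gather}

We begin with \eqref{q1}. The work on signs of eigenvalues in arbitrary degree that we know of concerns Ikeda lifts; see \cite{add2,ap}. There are several difficulties. The spinor $L$-function has no known continuation in general. Many eigenforms have some Satake parameters on the unit circle and others off it. Moreover, the parameters of one form, or of two different forms, can satisfy multiplicative relations at every prime. So one cannot rely on the distinctness of the spinor parameters, which is the basis of \cite{kms}.

Let $\alpha_{1,p}^{\pm1},\dots,\alpha_{n,p}^{\pm 1}$ be the standard Satake $p$-parameters of $F$. For $k>n$, the number $m(F)$ of indices $i$ with $|\alpha_{i,p}|=1$ does not depend on $p$ (see \S\ref{s_arthur}). We call $F$ \emph{totally non-tempered} if $m(F)=0$. Ikeda lifts are examples, and in degree two the Saito--Kurokawa lifts are the only ones. Our first result shows that such forms are the only obstruction to simultaneous sign changes.

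\begin{thm}\label{prime_power}
Let $n,n'\ge2$, $k\ge 2n$ and $k'\ge 2n'$. Let $F\in S_k(\Gamma_n)$ and $G\in S_{k'}(\Gamma_{n'})$ be eigenforms which are not proportional. Then for all $p$ in a set of primes of density $1$ the following holds: the sequence $\{\lambda_F(p^{2r})\lambda_G(p^{2r})\}_{r\ge0}$ changes sign infinitely often if and only if at least one of $F$ and $G$ is not totally non-tempered.
\end{thm}

For large $r$, the sign of $\lambda_F(p^{2r})$ is governed by a trigonometric polynomial $\Theta_F$ on a compact torus. We prove that $\Theta_F$ takes both signs whatever relations hold among the Satake parameters (Theorem~\ref{both_signs}). We then prove that any one non-trivial factor of $\Theta_F$ determines $F$ (Theorem~\ref{coprime}). Neither step requires the Galois representations involved to have large image. As a consequence we obtain the following answer to \eqref{q1}.

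\begin{thm}\label{determine}
Let $n,n'\ge2$, $k\ge 2n$ and $k'\ge 2n'$. Let $F\in S_k(\Gamma_n)$ and $G\in S_{k'}(\Gamma_{n'})$ be eigenforms. If $n$ is even, assume that $F$ is not totally non-tempered. If
$$
\liminf_{x\to\infty}\frac{\#\{N\le x:\lambda_F(N)\lambda_G(N)<0\}}{x}=0,
$$
then $n=n'$, $k=k'$, and $F$ and $G$ are proportional.
\end{thm}

For $n=n'=2$ these two theorems contain the two main theorems of \cite{kms}.

We turn to \eqref{q2}. The argument of \cite{klsw} uses the automorphy of the tensor product of two forms on ${\rm GL}_2$ to show that the product of their eigenvalues at $p$ is often not small. For two Siegel eigenforms of degree two, Gun, Kohnen and Paul \cite{gkp} obtained opposite signs at primes under an additional hypothesis on the size of $\lambda_G(p)$; see also \cite{add1}. For a single such form, Paul and Saha \cite{ps} bounded the first prime with a negative eigenvalue. Our next theorem applies in every rank and uses no functorial lift. We write $\lambda_\pi(\p)$ for the trace of the Satake parameter of $\pi$ at an unramified prime $\p$.

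\begin{thm}\label{primes}
Let $E$ be a number field. Let $\pi\not\simeq\pi'$ be self-dual cuspidal automorphic representations of ${\rm GL}_a(\mathbb A_E)$ and ${\rm GL}_b(\mathbb A_E)$ which are tempered at every place. Put $d=ab[E:\Q]$, and let $Q$ and $C$ be the conductor and the analytic conductor of $L(s,\pi\times\pi')$.
\begin{enumerate}
\item[(i)] For every $\sigma<\frac12+\frac1{2d}$ we have
$$
\sum_{\lambda_\pi(\p)\lambda_{\pi'}(\p)<0}({\rm N}\p)^{-\sigma}=\infty .
$$
\item[(ii)] Let $M\ge 1$ be an integer divisible by all primes above which $E$, $\pi$ or $\pi'$ ramifies, and let $\varepsilon>0$. There is a prime $\p\nmid M$ with
$$
\lambda_\pi(\p)\lambda_{\pi'}(\p)<0\quad\text{and}\quad {\rm N}\p\ll_{d,\varepsilon}QC^{d/2}(CM)^{\varepsilon}.
$$
\end{enumerate}
\end{thm}

Thus, for these representations, the strong multiplicity one theorem holds with the Satake parameters replaced by the signs of their traces.

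\begin{rmk}
{\rm Theorems \ref{prime_power} and \ref{determine} leave out the weights $k<2n$, that is, finitely many eigenforms in each degree. Theorem~\ref{primes} does not give a set of primes of positive density. It applies to the numbers $\lambda_F(p)$ only when the spinor transfer of $F$ is known to exist and to be cuspidal and tempered.}
\end{rmk}

\subsection*{Applications}
Let $F\in S_k(\Gamma_2)$ be an eigenform which is not a Saito--Kurokawa lift. By \cite{pss}, it transfers to a self-dual cuspidal representation $\pi$ of ${\rm GL}_4(\mathbb A_\Q)$ of conductor $1$ with $\lambda_\pi(p)=\lambda_F(p)$. The archimedean parameter of $\pi$ is $I_{2k-3}\oplus I_1$, where $I_w$ is induced from the character $(z/|z|)^w$ of $\C^\times$. The finite components are tempered \cite{wei}, and $\pi$ determines $F$ up to a scalar \cite{sch}. Since $I_v\otimes I_w=I_{v+w}\oplus I_{|v-w|}$, two such forms of weights at most $k$ give $d=16$, $Q=1$ and $C\ll k^{12}$. Theorem~\ref{primes} therefore gives the following unconditional answer to the question in \cite{kms}.

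\begin{cor}
Let $F\in S_k(\Gamma_2)$ and $G\in S_{k'}(\Gamma_2)$, with $k\ge k'$, be non-proportional eigenforms which are not Saito--Kurokawa lifts. Then $\sum p^{-\sigma}$, taken over the primes with $\lambda_F(p)\lambda_G(p)<0$, diverges for every $\sigma<17/32$. The least such prime is $O_\varepsilon(k^{96+\varepsilon})$.
\end{cor}

\noindent{\bf Structure of the paper.}
The results quoted from the literature are stated in \S\ref{prereq}. In \S\ref{technical} we construct and study the polynomials $\Theta_F$, and we prove a lower bound for the coefficients of Rankin--Selberg $L$-functions. Theorems \ref{prime_power}, \ref{determine} and \ref{primes} are proved in \S\ref{p1}, \S\ref{p2} and \S\ref{p3}.

\section{Prerequisites}\label{prereq}

\subsection{Eigenvalues at prime powers}
By an eigenform we mean an eigenvector of the full Hecke algebra. We normalize the Satake $p$-parameters $\alpha_0,\alpha_1,\dots,\alpha_n$ of an eigenform $F\in S_k(\Gamma_n)$ so that $\alpha_0^2\alpha_1\cdots\alpha_n=1$. For any finite list of variables $x=(x_i)$, put
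$$
\Phi(x;t)=\prod_i\frac1{1-x_i}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}.
$$
For a vector of signs $\epsilon=(\epsilon_i)$, put $x^\epsilon=(x_i^{\epsilon_i})$. We use Andrianov's summation of the Hecke series \cite{and} in the form given by Macdonald \cite[V.5 and III.5, Example 5]{mac}:
$$
\lambda_F(p^r)=\alpha_0^r\sum_{\epsilon\in\{\pm1\}^n}\Phi(\alpha^\epsilon;p^{-1})\prod_{i=1}^n\alpha_i^{r(1-\epsilon_i)/2},\qquad \alpha=(\alpha_1,\dots,\alpha_n).
$$
In particular, when no denominator vanishes,
\begin{equation}\label{macdonald}
\lambda_F(p^{2r})=\sum_{\epsilon\in\{\pm1\}^n}\Phi(\alpha^\epsilon;p^{-1})\prod_{i=1}^n\alpha_i^{-r\epsilon_i}.
\end{equation}
For every $p$ we have $\lambda_F(p)=\alpha_0\prod_{i\ge 1}(1+\alpha_i)$, and hence
\begin{equation}\label{square}
\lambda_F(p)^2=\prod_{i=1}^n(1+\alpha_i)(1+\alpha_i^{-1}).
\end{equation}

\subsection{Arthur parameters}\label{s_arthur}
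Let $\pi$ be a cuspidal representation of ${\rm PGL}_a(\mathbb A_\Q)$ which is unramified at every prime. We write $c_p(\pi)$ for the multiset of its Satake $p$-parameters. Its \emph{weights} are the $a$ eigenvalues of the infinitesimal character of $\pi_\infty$.

The next theorem is a consequence of Arthur's classification \cite{art} and of \cite{amr}; see \cite[\S8.5]{cl} and \cite{ct}. The auxiliary results assumed in \cite{art} are supplied in \cite{agikms,hd}.

\begin{thm}\label{arthur}
Let $F\in S_k(\Gamma_n)$ be an eigenform with $k>n$. There are finitely many pairs $(\pi_j,d_j)$, where $d_j\ge1$ and $\pi_j$ is a self-dual cuspidal representation of ${\rm PGL}_{n_j}(\mathbb A_\Q)$ unramified at every prime, with the following properties. Below, $e$ runs through $d_j-1,d_j-3,\dots,1-d_j$, and equalities are equalities of multisets.
\begin{enumerate}
\item[(i)] For every $p$,
$\{1,\alpha_{1,p}^{\pm1},\dots,\alpha_{n,p}^{\pm1}\}=\bigcup_{j,e}\{p^{e/2}c: c\in c_p(\pi_j)\}$.
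\item[(ii)] $\{0,\pm(k-1),\dots,\pm(k-n)\}=\bigcup_{j,e}\{w+e/2: w\text{ a weight of }\pi_j\}$.
\item[(iii)] Two eigenforms in $S_k(\Gamma_n)$ with the same pairs $(\pi_j,d_j)$ are proportional.
\end{enumerate}
\end{thm}

By the theorem of Jacquet and Shalika, the multisets in (i) for all but finitely many $p$ determine the pairs $(\pi_j,d_j)$. The elements of $c_p(\pi_j)$ have absolute value $1$ by Theorem~\ref{galois} below. Hence
$$
2m(F)+1=\sum_{d_j\ {\rm odd}}n_j .
$$

\begin{rmk}\label{odd}
{\rm Suppose that $k\ge 2n\ge4$ and $m(F)=0$. Then exactly one $d_j$ is odd, and the corresponding $\pi_j$ is trivial. This $d_j$ equals $1$, because $1$ does not occur in (ii). For the other $j$, the weights of $\pi_j$ lie in $\frac12+\Z$ and are symmetric about $0$, so that both $n_j$ and $d_j$ are even. From $\sum n_jd_j=2n+1$ we see that $n$ is even.}
\end{rmk}

\subsection{Galois representations}
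Let ${\rm Frob}_p$ denote a geometric Frobenius element. Let $\chi$ be the inverse of the $\ell$-adic cyclotomic character, so that $\chi({\rm Frob}_p)=p$. We give $\chi$ the Hodge--Tate weight $1$. Let $\delta_j\in\{0,1\}$ be congruent to $d_j-1$ modulo $2$.

By Theorem~\ref{arthur}(ii), the weights of $\pi_j$ are distinct elements of $\frac{\delta_j}2+\Z$. So a twist of $\pi_j$ is regular algebraic and polarizable, and the following theorem applies. It is the work of many authors; see \cite[Theorem 2.1.1]{blggt} and, for the field of coefficients, \cite{clo}.

\begin{thm}\label{galois}
For every prime $\ell$ and every identification $\overline\Q_\ell\simeq\C$, there is a continuous semisimple representation $\rho_j:{\rm Gal}(\overline\Q/\Q)\to{\rm GL}_{n_j}(\overline\Q_\ell)$ with the following properties.
\begin{enumerate}
\item[(i)] It is unramified outside $\ell$ and crystalline at $\ell$. Its Hodge--Tate weights are $w+\delta_j/2$, where $w$ runs through the weights of $\pi_j$.
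\item[(ii)] The numbers $p^{\delta_j/2}c$, $c\in c_p(\pi_j)$, are the eigenvalues of $\rho_j({\rm Frob}_p)$ if $p\ne\ell$, and of the crystalline Frobenius if $p=\ell$.
\end{enumerate}
Moreover, the elements of $c_p(\pi_j)$ are algebraic numbers of degree bounded independently of $p$, and all their conjugates have absolute value $1$.
\end{thm}

\subsection{Chebotarev density theorem}
We need the following quantitative version, due to Serre.

\begin{thm}\cite[Th\'eor\`emes 8 and 10]{ser}\label{chebotarev}
Let $\mathcal G$ be an $\ell$-adic Lie group which is the Galois group of an extension of $\Q$ unramified outside finitely many primes. Let $\mathcal C\subset\mathcal G$ be a closed analytic subset with empty interior which is stable under conjugation. Then there is $\delta>0$ such that
$$
\#\{p\le x:{\rm Frob}_p\in\mathcal C\}\ll x/(\log x)^{1+\delta}.
$$
\end{thm}

\subsection{Rankin--Selberg $L$-functions}\label{s_rs}
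Let $\pi$, $\pi'$ and $M$ be as in Theorem~\ref{primes}. Write the finite part of $L(s,\pi\times\pi')$ as $L(s)=\sum_{N\ge1}a(N)N^{-s}$. We recall its standard properties; see \cite{cog} and \cite[Chapter 5]{ik}.

The coefficients are real. The Euler factor at a rational prime $p$ is the inverse of a polynomial in $p^{-s}$ of degree at most $d$, whose inverse roots have absolute value at most $1$. In particular $a(N)\ll_{d,\varepsilon}N^\varepsilon$. For $p\nmid M$,
\begin{equation}\label{ap}
a(p)=\sum_{{\rm N}\p=p}\lambda_\pi(\p)\lambda_{\pi'}(\p).
\end{equation}
Since $\pi$ and $\pi'$ are self-dual and distinct, $L(s)$ is entire. It has polynomial growth in vertical strips and satisfies
\begin{equation}\label{fe}
L(s)=\gamma(s)L(1-s),\qquad \gamma(s)=\pm Q^{1/2-s}\prod_{j=1}^d\frac{\Gamma_\R(1-s+\kappa_j)}{\Gamma_\R(s+\kappa_j)}.
\end{equation}
Here ${\rm Re}\,\kappa_j\ge0$, the multiset $\{\kappa_j\}$ is stable under complex conjugation, and $C=Q\prod_j(3+|\kappa_j|)$. A non-real $\kappa_j$ occurs together with its conjugate. A real $\kappa_j>1$ comes from a factor $\Gamma_\C$, and so occurs together with $\kappa_j+1$ or $\kappa_j-1$. Therefore
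\begin{equation}\label{kappa}
|\kappa_j|\ll C^{1/2}.
\end{equation}
Finally, the convexity bound gives
\begin{equation}\label{convexity}
L(\tfrac12+\varepsilon+\ii t)\ll_{d,\varepsilon}C^{1/4}(3+|t|)^{d/4}.
\end{equation}

\section{Technical Results}\label{technical}

In \S\S\ref{s_tori}--\ref{s_coprime} we fix eigenforms $F$ and $G$ as in Theorem~\ref{prime_power}.

\subsection{Multiplicative relations among Satake parameters}\label{s_tori}
Let $(\pi_j,d_j)$ run through the pairs attached to $F$ and those attached to $G$. Fix $\ell$ and an identification $\overline\Q_\ell\simeq\C$. Let $H$ be the Zariski closure of the image of $\rho=\chi\oplus\bigoplus_j\rho_j$. It is a reductive group.

The group $H$ is connected. Indeed, a representation of $H/H^\circ$ gives a Galois representation with finite image which is unramified outside $\ell$ and crystalline at $\ell$. Such a representation is unramified at every prime, hence trivial.

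Let $S$ be a maximal torus of $H$, with character group $X$. We regard $\chi$ as an element of $X$. Conjugating the Hodge--Tate cocharacter into $S$, we get a homomorphism $h:X\to\Z$ which sends the characters of $S$ in $\rho_j$ to the Hodge--Tate weights of $\rho_j$. Since $h(\chi)=1$, the element $\omega=\chi/2$ of $X\otimes\Q$ is not in $X$. We extend $h$ linearly to $\widetilde X=X+\Z\omega$.

For $p\ne\ell$, choose an element of $S$ conjugate to the semisimple part of $\rho({\rm Frob}_p)$. Evaluation at this element extends to a homomorphism ${\rm ev}_p:\widetilde X\to\C^\times$ with ${\rm ev}_p(\omega)=\sqrt p$. Consider the multisets
$$
W_j=\{\nu-\delta_j\omega:\nu\text{ a character of $S$ in }\rho_j\},
$$
and let $\Lambda\subset\widetilde X$ be the lattice generated by all of them. Then ${\rm ev}_p(W_j)=c_p(\pi_j)$, and $h(W_j)$ is the set of weights of $\pi_j$. As $|{\rm ev}_p|=1$ on $\Lambda$, we have
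$$
\widetilde X=\Lambda\oplus\Z\omega .
$$
The restriction $z_p$ of ${\rm ev}_p$ to $\Lambda$ is a point of the compact torus $K={\rm Hom}(\Lambda,S^1)$.

Let $\cO=\C[\widetilde X]$ be the group ring and $\cF$ its field of fractions. We denote by $z^\nu q^e$ the monomial attached to $\nu-e\omega$, for $\nu\in\Lambda$, and we put $t=q^2$. For $f\in\cO$, let $f(p)$ be its value under ${\rm ev}_p$. Thus $q(p)=p^{-1/2}$ and $t(p)=p^{-1}$. We call $p\neq\ell$ \emph{good} if $z_p$ is injective, in which case ${\rm ev}_p$ is injective on $\widetilde X$.

The second part of the next lemma is a version of Serre's theorem on Frobenius tori (see \cite{chin}), and we follow his argument.

\begin{lem}\label{generic}
\begin{enumerate}
\item[(i)] If $0\ne f\in\cO$, there is $\delta>0$ such that $f(p)=0$ for only $O(x/(\log x)^{1+\delta})$ primes $p\le x$.
\item[(ii)] The good primes have density $1$.
\end{enumerate}
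\end{lem}

\begin{proof}
(i) Take the norm of $f$ from $\cO$ to $\C[X]$, and then the product of its conjugates under the Weyl group. The result is the restriction to $S$ of a non-zero regular class function on $H$. This function vanishes at $\rho({\rm Frob}_p)$ whenever $f(p)=0$. Since $H$ is connected, every non-empty open subset of the image of $\rho$ is Zariski dense in $H$. So Theorem~\ref{chebotarev} applies to the zero set of the function.

(ii) The group $z_p(\Lambda)$ lies in a number field of bounded degree. Its elements have absolute value $1$ at all archimedean places. They are units at all finite places not above $p$, because Theorem~\ref{galois} holds for every prime and every identification with $\C$.

Let $v$ be a valuation above $p$, normalized by $v(p)=1$. The slopes of a crystalline representation lie between its extreme Hodge--Tate weights. Hence $v(c)$ is bounded for $c\in c_p(\pi_j)$, and its denominator is bounded too. It follows that $v\circ z_p$ belongs to a finite subset of ${\rm Hom}(\Lambda,\Q)$ which does not depend on $p$ or $v$.

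By Kronecker's theorem, $z_p(\nu)$ is a root of unity exactly when $\nu$ is killed by all the maps $v\circ z_p$. So the lattice of such $\nu$ is one of finitely many sublattices of $\Lambda$. The orders of these roots of unity divide a fixed integer $e$. Choose a non-zero $\nu$ in each of the non-zero sublattices. If $p\neq \ell$ is not good, then $z^{e\nu}-1$ vanishes at $p$ for one of these finitely many $\nu$. Now apply (i).
\end{proof}

Evaluating at a good prime and using the self-duality of $\pi_j$, we see that $W_j=-W_j$. Put
$$
\Psi_F=\bigcup_{j,e}\{\nu+e\omega:\nu\in W_j\}\subset\widetilde X,
$$
where $j$ and $e$ range as in Theorem~\ref{arthur} for $F$. For every $p\neq\ell$, the map ${\rm ev}_p$ takes $\Psi_F$ to the multiset $\{1,\alpha_{i,p}^{\pm1}\}$. The map $h$ takes it to $\{0,\pm(k-1),\dots,\pm(k-n)\}$. In particular, $\Psi_F$ has no repeated element. With $m=m(F)$, we can write
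$$
\Psi_F\cap\Lambda=\{0,\pm\mu_1,\dots,\pm\mu_m\}.
$$
This is the set of characters of $S$ in the sum of those $\rho_j$ attached to $F$ for which $d_j$ is odd. The $\mu_i$ may be linearly dependent, but the condition $k\ge2n$ has the following consequence.

\begin{lem}\label{collinear}
No two of $\mu_1,\dots,\mu_m$ are proportional.
\end{lem}

\begin{proof}
The map $h$ embeds $\Psi_F\cap\Lambda$ into $-I\cup\{0\}\cup I$, where $I=[k-n,k-1]$. Suppose that the lemma is false. Then $\Psi_F\cap\Lambda$ contains $a\mu$ and $b\mu$, with $\mu\in X$, $h(\mu)>0$ and integers $0<a<b$. Since $k-1<2(k-n)$, we have $b<2a$, so $b\ge3$.

Let $\nu$ be a Weyl conjugate of $b\mu$ with $h(\nu)>0$, and let $\beta$ be a root of $H$ whose reflection $s_\beta$ moves $\nu$. Then $\langle\nu,\beta^\vee\rangle$ is a non-zero multiple of $b$. So the $\beta$-string from $\nu$ to $s_\beta\nu$, which lies in $\Psi_F\cap\Lambda$, has at least four terms. Its image under $h$ is an arithmetic progression of distinct numbers, two of which lie in the same interval $I$ or $-I$. The step is therefore at most $n-1<k-n$. Such a progression cannot leave $I$, and so $h(s_\beta\nu)>0$.

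It follows that $h$ is positive on the whole Weyl orbit of $b\mu$. The sum of this orbit is thus a non-zero Weyl invariant element of $X\cap\Lambda$, and it extends to a character of $H$. The resulting Galois character is unramified outside $\ell$ and crystalline at $\ell$, so it is a power of $\chi$. This contradicts $\Lambda\cap\Z\chi=0$.
\end{proof}

\subsection{The leading term of the eigenvalues}
Put $x_i=z^{\mu_i}$ for $1\le i\le m$. Let $y_1,\dots,y_{n-m}$ be those monomials attached to elements of $\Psi_F$ in which $q$ has positive exponent. Define
$$
R(u)=\prod_{j=1}^{n-m}\frac{1-ty_ju}{1-y_ju},\qquad
c_\epsilon=\Phi(x^\epsilon;t)\prod_{i=1}^mR(x_i^{\epsilon_i})\in\cF^\times\quad(\epsilon\in\{\pm1\}^m).
$$
We use a second copy of $\Lambda$, with monomials $w^\nu$, and define
$$
\Theta_F(w)=\sum_{\epsilon\in\{\pm1\}^m}c_\epsilon\, w^{-\epsilon_1\mu_1-\dots-\epsilon_m\mu_m}\in\cF[\Lambda].
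$$
This does not change when some $\mu_i$ is replaced by $-\mu_i$. If $m=0$, then $\Theta_F=1$.

At a good prime $p$, no denominator of $c_\epsilon$ vanishes. Evaluating the coefficients at $p$, we obtain a function $\Theta_{F,p}$ on $K$. Since $W_j=-W_j$, the set $\{y_j(p)\}$ is stable under complex conjugation. Hence $c_{-\epsilon}(p)=\overline{c_\epsilon(p)}$, and $\Theta_{F,p}$ is real valued.

\begin{lem}\label{leading}
For each good prime $p$ there are $A,B>0$ such that
$$
\lambda_F(p^{2r})=AB^r\big(\Theta_{F,p}(z_p^r)+o(1)\big)\qquad\text{as }r\to\infty .
$$
\end{lem}

\begin{proof}
Apply \eqref{macdonald} with $\alpha=(x,y)$, all monomials being evaluated at $p$. No denominator vanishes, since ${\rm ev}_p$ is injective and $\Psi_F$ has no repeated element. Put $A=\Phi(y;t)$ and $B=(y_1\cdots y_{n-m})^{-1}$. Then $A>0$, because the $y_j$ lie in the open unit disc and are permuted by complex conjugation. Also $B$ is a power of $\sqrt p$, because each $W_j$ has sum zero.

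We have $\Phi(x^\epsilon,y;t)=Ac_\epsilon$. So the terms in which no $y_j$ is inverted add up to $AB^r\Theta_{F,p}(z_p^r)$. Each of the other terms is $O_p(B^rp^{-r})$.
\end{proof}

\subsection{Sign changes of the leading term}
When the $\mu_i$ are linearly dependent, $\Theta_{F,p}$ may have non-zero mean value, and it is not clear that it changes sign. We have no equidistribution of the $z_p$ at our disposal, so the argument has to be uniform in $z_p$. We will rescale $\Theta_{F,p}$ near a negative power of $z_p$ and find a zero of odd order in the limit.

\begin{thm}\label{both_signs}
Suppose that $m\ge1$. For all but finitely many good primes $p$, the function $\Theta_{F,p}$ takes both positive and negative values on $K$.
\end{thm}

\begin{proof}
\emph{Step 1: an expansion in characters.}
Let $\phi_1,\dots,\phi_m$ be real numbers such that the $\sin\phi_i$ are non-zero and the $\cos\phi_i$ are distinct. Put $u_i=e^{\ii\phi_i}$ and let $r\in\Z$. For a symmetric function $g$ which is holomorphic near the closed polydisc of radius $2$ in $\C^m$, put
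$$
A_r(g)=\sum_{\epsilon\in\{\pm1\}^m}g(u^\epsilon)\,\Phi(u^\epsilon;0)\,e^{-\ii r(\epsilon_1\phi_1+\dots+\epsilon_m\phi_m)/2}.
$$
Expand $g=\sum_\tau g_\tau s_\tau$ in Schur polynomials, where $\tau$ runs through the partitions with at most $m$ parts. Cauchy's estimate, applied to $g$ times the Vandermonde determinant, gives $g_\tau\ll_m 2^{-|\tau|}\|g\|$. Here $\|g\|$ is the supremum of $|g|$ on the polydisc.

Put
$$
e_j=\tau_j-j+\frac{1-r}2\qquad(1\le j\le m).
$$
The bialternant formula for $s_\tau$ and the Weyl denominator formula of type $B_m$ show that
$$
s_\tau(u)\,\Phi(u;0)\,e^{-\ii r(\phi_1+\dots+\phi_m)/2}
=\pm\frac{\det\big(e^{\ii e_j\phi_i}\big)}{\det\big(2\ii\sin((j-\frac12)\phi_i)\big)},
$$
with a sign depending only on $m$. We sum this over the sign changes of the $\phi_i$. Let $\eta=\frac12$ if $r$ is even and $\eta=0$ if $r$ is odd. We obtain
\begin{equation}\label{expansion}
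A_r(g)=\Omega\sum_\tau g_\tau B_{r,\tau},\qquad
B_{r,\tau}=\frac{\det\big(\sin(e_j\phi_i)\big)}{\det\big(\sin((j-\eta)\phi_i)\big)},
\end{equation}
where $\Omega$ is a non-zero real number which depends on $r$ and the $\phi_i$ but not on $g$.

The function $B_{r,\tau}$ vanishes unless the $|e_j|$ are distinct and non-zero. In that case it is, up to sign, an irreducible character of ${\rm SO}(2m+1)$ or of ${\rm USp}(2m)$. So it is a polynomial in the $\cos\phi_i$, and for fixed $r$ it is bounded by a polynomial in $|\tau|$. Consequently, $\sum_\tau g_\tau B_{r,\tau}$ is defined for all real $\phi_i$, and it is jointly continuous in $g$ and the $\cos\phi_i$.

\emph{Step 2: passage to a limit.}
Suppose that there are infinitely many good $p$ for which $\Theta_{F,p}$ does not take both signs. For such a prime $p\ge 5$, write $z_p=\exp(\ii\phi)$ with $\phi\in{\rm Hom}(\Lambda,\R)$, and put $\phi_i=\phi(\mu_i)$. As $p$ is good, Step 1 applies, and $\det(\sin j\phi_i)\ne0$. Also $h(\mu_i)\ne0$. Hence there are a real polynomial $P_p(u)=\sum_{j=1}^mb_ju^j$ with $\max_j|b_j|=1$ and a real number $a_p$ such that
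$$
{\rm Im}\,P_p(e^{\ii\phi_i})=a_p\,h(\mu_i)\qquad(1\le i\le m).
$$
Let $R_p$ be $R$ with its coefficients evaluated at $p$. For $s\in\R$, put
$$
g_{p,s}(u)=\prod_{i<j}(1-p^{-1}u_iu_j)\prod_iR_p(u_i)\,e^{sP_p(u_i)} .
$$
Comparing the definitions, we find that
$$
A_r(g_{p,s})=\exp\Big(s\sum_i{\rm Re}\,P_p(e^{\ii\phi_i})\Big)\,
\Theta_{F,p}\big(\exp(\ii r\phi/2-\ii sa_ph)\big).
$$
So, for each $r\in\Z$, this is a real function of $s$ which does not take both signs.

Pass to a sequence of these primes along which the $\cos\phi_i$ converge and $P_p$ converges to a polynomial $P$. Then $P\ne0$ and $P(0)=0$. Since $|y_j(p)|\le p^{-1/2}$, the functions $g_{p,s}$ converge uniformly on the polydisc to $\prod_ie^{sP(u_i)}$. Write $e^{sP(u)}=\sum_j\theta_j(s)u^j$, with $\theta_j=0$ for $j<0$. By the Cauchy and Jacobi--Trudi identities,
$$
\prod_ie^{sP(u_i)}=\sum_\tau E_\tau(s)s_\tau(u),\qquad E_\tau(s)=\det\big(\theta_{\tau_i-i+j}(s)\big).
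$$
From now on, $B_{r,\tau}$ is evaluated at the limits of the $\cos\phi_i$. By Step 1, for every $r\in\Z$ the function
$$
f_r(s)=\sum_\tau E_\tau(s)B_{r,\tau}
$$
does not take both signs on $\R$. The series converges locally uniformly for $s\in\C$.

\emph{Step 3: a zero of odd order.}
Let $P$ have degree $D$, where $1\le D\le m$, and leading coefficient $b$. Choose $r\in\{-2D,\,1-2D\}$ so that
$$
L=m+D+r
$$
is odd. Then $L\ge1$. We claim that $f_r$ vanishes to order exactly $L$ at $s=0$. This will contradict Step 2.

The $e_j$ are strictly decreasing. They satisfy $e_j\ge-e^*$, where $e^*=m-\frac{1-r}2=m-D-\eta$. The set $\eta+\Z$, which contains the $e_j$, has exactly $m-D$ positive elements not exceeding $e^*$. So if $B_{r,\tau}\ne0$, at least $D$ of the $e_j$ exceed $e^*$. Then $e_D\ge e^*+1$, which means $\tau_D\ge L$. Thus only partitions containing the rectangle $\tau_0=(L^D)$ contribute to $f_r$. For $\tau=\tau_0$, the $|e_j|$ are the numbers $1-\eta,\dots,m-\eta$ in some order, so that $B_{r,\tau_0}=\pm1$.

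The polynomial $\theta_j(s)$ vanishes to order at least $j/D$ at $s=0$. If $j=Dl$ with $l\ge0$, its lowest term is $(bs)^l/l!$. Hence $E_\tau$ vanishes to order at least $|\tau|/D$, which exceeds $L$ when $\tau$ strictly contains $\tau_0$.

Finally, $E_{\tau_0}=\det(\theta_{L-i+j})_{1\le i,j\le D}$. A permutation contributes to the coefficient of $s^L$ only if all its indices $L-i+j$ are divisible by $D$. There is exactly one such permutation. Its indices exceed $-D$, so they are non-negative, and its contribution is non-zero. This proves the claim.
\end{proof}

\subsection{A factor of the leading term determines the form}\label{s_coprime}
The ring $\cF[\Lambda]$ is a ring of Laurent polynomials over a field, so it has unique factorization.

\begin{thm}\label{coprime}
The polynomials $\Theta_F$ and $\Theta_G$ are coprime in $\cF[\Lambda]$.
\end{thm}

\begin{proof}
Suppose that they have a common factor $A$ which is not a unit. The Newton polytope of $A$ has a face of dimension one, say with primitive direction $\mu_0\in\Lambda$. The real linear forms whose minimum on the polytope is attained exactly on this face form a non-empty open subset of $\mu_0^\perp$. Choose such a form $\xi$ with $\Lambda\cap\ker\xi=\Z\mu_0$.

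For $0\ne B\in\cF[\Lambda]$, let ${\rm in}(B)$ be the sum of the terms of $B$ on whose exponents $\xi$ is minimal. It is a monomial times a Laurent polynomial in $u=w^{\mu_0}$, and it is multiplicative in $B$. Since ${\rm in}(A)$ has at least two terms, the Laurent polynomials in $u$ given by ${\rm in}(\Theta_F)$ and ${\rm in}(\Theta_G)$ have a common root $u_0\in\overline\cF^\times$.

We compute ${\rm in}(\Theta_F)$. Choose the signs of the $\mu_i$ so that $\xi(\mu_i)\ge0$. If all these values were positive, ${\rm in}(\Theta_F)$ would be a monomial. So one of them vanishes, and only one by Lemma~\ref{collinear}. We may assume that $\mu_1=a\mu_0$ with an integer $a\ge1$. Then ${\rm in}(\Theta_F)$ is a monomial times
$$
c_{(1,1,\dots,1)}u^{-a}+c_{(-1,1,\dots,1)}u^{a}.
$$
Put $v=z^{\mu_0}$, so that $x_1=v^a$. Let $\Sigma_F=\{x_2,\dots,x_m,y_1,\dots,y_{n-m}\}$, a set of $n-1\ge1$ distinct monomials. From the definition of $c_\epsilon$ we get
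$$
(u_0^2v)^a=-v^a\,\frac{c_{(1,1,\dots,1)}}{c_{(-1,1,\dots,1)}}
=\prod_{\sigma\in\Sigma_F}\frac{(1-t\sigma v^a)(1-\sigma v^{-a})}{(1-\sigma v^a)(1-t\sigma v^{-a})}.
$$
Call the last product $\Pi_F$. In the same way we obtain $a'$, $\Sigma_G$ and $\Pi_G$ with $(u_0^2v)^{a'}=\Pi_G$. Therefore
\begin{equation}\label{edge}
\Pi_F^{a'}\,\Pi_G^{-a}=1.
\end{equation}

Let $Z_F$ and $Z_G$ be the sums of the monomials in $\Sigma_F$ and $\Sigma_G$. Write
\begin{equation}\label{additive}
(1-t)\Big(a'(v^a-v^{-a})Z_F-a(v^{a'}-v^{-a'})Z_G\Big)=\sum_\zeta n_\zeta\,\zeta,
\end{equation}
with distinct monomials $\zeta$ and $n_\zeta\in\Z$. Then \eqref{edge} says that
$$
\prod_{n_\zeta>0}(1-\zeta)^{n_\zeta}=\prod_{n_\zeta<0}(1-\zeta)^{-n_\zeta}.
$$
Give $z^\nu q^e$ the degree $\xi(\nu)+Je$, where $J>0$ is so large that every element of $\Sigma_F\cup\Sigma_G$ has positive degree. As $v$ has degree $0$, every $\zeta$ has positive degree. If some $n_\zeta$ were non-zero, we could compare the terms of the least degree occurring among such $\zeta$ in the last identity, and get a contradiction. So \eqref{additive} vanishes, that is,
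$$
a'(v^a-v^{-a})Z_F=a(v^{a'}-v^{-a'})Z_G .
$$

Choose a total order on the group of monomials, compatible with multiplication, for which $v>1$. The leading coefficients of the two sides are $a'$ and $a$. Hence $a=a'$, and then $\Sigma_F=\Sigma_G$. The monomials attached to $\Psi_F$ are $1$, $v^{\pm a}$ and $\sigma^{\pm1}$ for $\sigma\in\Sigma_F$. So $\Psi_F=\Psi_G$.

Applying $h$, we get $n=n'$ and $k=k'$. Applying ${\rm ev}_p$, we see that $F$ and $G$ have the same standard Satake parameters at every $p\ne\ell$. By Theorem~\ref{arthur} they are proportional, contrary to our assumption.
\end{proof}

\subsection{A lower bound for Rankin--Selberg coefficients}
We return to the notation of \S\ref{s_rs}. It is classical that a functional equation of degree $d$ forces the abscissa of absolute convergence to be at least $\frac12+\frac1{2d}$; see \cite{cn}. We need a form of this fact which is uniform in the conductor.

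\begin{lem}\label{lower}
Let $0<\varepsilon<\frac1{10}$. There is $B=B(d,\varepsilon)$ such that, for $T\ge BC^{1/2}$ and $Y=(QT^d)^{1+\varepsilon}$,
$$
\sum_{N\le Y}\frac{|a(N)|}{\sqrt N}\gg_{d,\varepsilon}T^{1/2-\varepsilon}.
$$
\end{lem}

\begin{proof}
Put $V=T^{1-\varepsilon}$ and $g(s)=\exp((s-\ii T)^2/V^2)$. Then
$$
I:=\frac1{2\pi\ii}\int_{(2)}L(s)g(s)\,ds=\frac V{2\sqrt\pi}\sum_{N\ge1}a(N)N^{-\ii T}e^{-V^2(\log N)^2/4}.
$$
For large $B$ the term $N=1$ dominates, so $|I|\gg V$. Moving the contour to ${\rm Re}\,s=-1$ and using \eqref{fe}, we get
$$
I=\sum_{N\ge1}a(N)J(N),\qquad J(N)=\frac1{2\pi\ii}\int_{(-1)}\gamma(s)g(s)N^{s-1}\,ds .
$$
The function $\gamma$ is holomorphic for ${\rm Re}\,s<1$, and $|\kappa_j|\ll T/B$ by \eqref{kappa}.

For $N>Y$, move the contour to ${\rm Re}\,s=\frac12-A$, where $A$ is a positive integer. On this line $\gamma(s)\ll_A(Q(T+|s|)^d)^A$. Hence $J(N)\ll_AT(QT^d)^AN^{-1/2-A}$. If $A$ is large in terms of $\varepsilon$, these $N$ contribute $O(1)$ in total.

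For $N\le Y$, move the contour to $s=\frac12+\ii t$, where $|\gamma(s)|=1$. The range $t\notin[T/2,2T]$ contributes $O(N^{-1/2})$ to $J(N)$. On $[T/2,2T]$, write $\gamma(\frac12+\ii t)=e^{\ii\vartheta(t)}$. By Stirling's formula,
$$
\vartheta''(t)=-\frac dt\big(1+O(B^{-1})\big).
$$
The function $g(\frac12+\ii t)$ is $O(1)$ and has total variation $O(1)$. So van der Corput's second derivative test gives $J(N)\ll T^{1/2}N^{-1/2}$. Altogether,
$$
V\ll 1+T^{1/2}\sum_{N\le Y}|a(N)|N^{-1/2},
$$
and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{prime_power}}\label{p1}

If $m(F)=m(G)=0$, then $\Theta_F=\Theta_G=1$. By Lemma~\ref{leading}, the sequence $\lambda_F(p^{2r})\lambda_G(p^{2r})$ is then eventually positive for every good $p$. From now on we assume, as we may, that $m(F)\ge1$.

Choose a basis of $\Lambda$, with corresponding coordinates $w_1,\dots,w_l$ on $K$. By Theorem~\ref{coprime} and Gauss's lemma, for each $i$ there is an identity
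\begin{equation}\label{bezout}
U_i\Theta_F+V_i\Theta_G=D_i
\end{equation}
in $\cF[\Lambda]$, where $D_i$ is non-zero and does not involve $w_i$. Let $\mathcal P$ be the set of good primes $p$ such that
\begin{itemize}
\item the denominators of the coefficients in \eqref{bezout} do not vanish at $p$, and the specializations $D_{i,p}$ are non-zero; and
\item the function $\Theta_{F,p}$ takes both signs on $K$.
\end{itemize}
By Lemma~\ref{generic} and Theorem~\ref{both_signs}, the set $\mathcal P$ has density $1$.

Fix $p\in\mathcal P$, and choose $w,w'\in K$ with $\Theta_{F,p}(w)>0>\Theta_{F,p}(w')$. The zero set of a non-zero Laurent polynomial is closed and nowhere dense in $K$. After perturbing $w$ and $w'$, we may therefore assume that $\Theta_{F,p}D_{1,p}\cdots D_{l,p}$ vanishes at none of the points
$$
w^{(i)}=(w'_1,\dots,w'_i,w_{i+1},\dots,w_l),\qquad 0\le i\le l.
$$
For some $i$, the function $\Theta_{F,p}$ has opposite signs at $w^{(i-1)}$ and $w^{(i)}$. These two points lie on a circle along which only the $i$-th coordinate varies. On this circle, $\Theta_{F,p}$ has an isolated zero at which it changes sign, and $D_{i,p}$ is a non-zero constant. By \eqref{bezout}, $\Theta_{G,p}$ does not vanish at that zero. Hence $\Theta_{F,p}\Theta_{G,p}$ takes both signs on $K$.

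So there is $\delta>0$ such that both of the open sets $\{\pm\Theta_{F,p}\Theta_{G,p}>\delta\}$ are non-empty. Since $z_p$ is injective on $\Lambda$, the sequence $\{z_p^r\}_{r\ge0}$ is equidistributed in $K$, and it enters each of these sets infinitely often. By Lemma~\ref{leading}, applied to $F$ and to $G$, the product $\lambda_F(p^{2r})\lambda_G(p^{2r})$ takes each sign infinitely often. \qed

\section{Proof of Theorem \ref{determine}}\label{p2}

Suppose that $F$ and $G$ are not proportional. We have $m(F)\ge1$, by hypothesis if $n$ is even and by Remark~\ref{odd} if $n$ is odd. By Theorem~\ref{prime_power}, there is a power $N_0$ of a prime $p_0$ with $\lambda_F(N_0)\lambda_G(N_0)<0$. We pass from $N_0$ to a set of positive lower density by means of $\mathcal B$-free numbers, as in \cite{kms}.

Let $f=\prod(1+\zeta)\in\cO$, where $\zeta$ runs through the monomials attached to $\Psi_F$. Then $f\ne0$, and $f(p)=2\lambda_F(p)^2$ for every $p\ne\ell$ by \eqref{square}. The same applies to $G$. By Lemma~\ref{generic}(i) and partial summation, the set
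$$
\mathcal Z=\{p_0\}\cup\{p:\lambda_F(p)\lambda_G(p)=0\}
$$
satisfies $\sum_{p\in\mathcal Z}1/p<\infty$. Let $\mathcal A$ be the set of squarefree integers with no prime factor in $\mathcal Z$. It has the positive density
$$
\delta=\prod_{p\in\mathcal Z}(1-p^{-1})\prod_{p\notin\mathcal Z}(1-p^{-2}).
$$

For $N\in\mathcal A$, the multiplicative function $\lambda_F\lambda_G$ is negative at exactly one of $N$ and $N_0N$. The pairs $\{N,N_0N\}$ are disjoint. Therefore
$$
\#\{N\le x:\lambda_F(N)\lambda_G(N)<0\}\ge\#\{N\le x/N_0:N\in\mathcal A\}\sim\delta x/N_0,
$$
which contradicts the hypothesis. \qed

\section{Proof of Theorem \ref{primes}}\label{p3}

By \eqref{ap}, a prime $p\nmid M$ with $a(p)<0$ is the norm of a prime $\p$ with $\lambda_\pi(\p)\lambda_{\pi'}(\p)<0$. So it is enough to find such $p$. We show that if they are too scarce, then the numbers $|a(N)|$ are too small for Lemma~\ref{lower}.

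(i) Let $\mathcal N$ be the set of primes $p$ with $a(p)<0$ or $p\mid M$. Suppose that $\sum_{p\in\mathcal N}p^{-\sigma}<\infty$, where $\frac12<\sigma<\frac12+\frac1{2d}$. The Dirichlet series
$$
\prod_{p\notin\mathcal N}(1+a(p)p^{-s})
$$
has non-negative coefficients. It equals $L(s)$ times an Euler product which converges absolutely for ${\rm Re}\,s>\sigma$, so it continues holomorphically to that half-plane. By Landau's theorem it converges there.

It follows that $\sum_p|a(p)|p^{-\sigma'}$, and hence $\sum_N|a(N)|N^{-\sigma'}$, converges for every $\sigma'>\sigma$. Lemma~\ref{lower} now gives
$$
T^{1/2-\varepsilon}\ll Y^{\sigma'-1/2}\ll T^{d(1+\varepsilon)(\sigma'-1/2)}\qquad\text{as }T\to\infty .
$$
This is false if $\sigma'<\frac12+\frac1{2d}$ and $\varepsilon$ is small.

(ii) Fix $\eta>0$, and let $\varepsilon>0$ be small in terms of $d$ and $\eta$. Put
$$
T=BC^{1/2}(CM)^\eta,\qquad Y=(QT^d)^{1+\varepsilon},
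$$
where $B$ is large in terms of $d$, $\eta$ and $\varepsilon$. The implied constants below do not depend on $B$. Since $\eta$ and $\varepsilon$ are arbitrarily small and $Q\le C$, it suffices to find $p\le2Y$ with $p\nmid M$ and $a(p)<0$. Suppose that there is none.

Write
$$
D(s)=\prod_{p\nmid M}(1+a(p)p^{-s})=\sum_{N\ge1}b(N)N^{-s}.
$$
Then $b(N)\ge0$ for $N\le2Y$. The series $D(s)$ equals $L(s)$ times an Euler product which converges absolutely and is $O(M^\varepsilon)$ for ${\rm Re}\,s\ge\frac12+\varepsilon$. Fix a smooth function $W\ge0$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By Mellin inversion on the line ${\rm Re}\,s=\frac12+\varepsilon$ and by \eqref{convexity}, for $1\le x\le Y$ we have
$$
\sum_{N\le x}b(N)\le\sum_{N\ge 1}b(N)W(N/x)\ll x^{1/2+\varepsilon}C^{1/4}M^\varepsilon .
$$
Partial summation gives $\sum_{N\le Y}b(N)N^{-1/2}\ll C^{1/4}(MY)^\varepsilon$.

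Every $N$ is a product $N_1N_2$ of coprime integers, where $N_1$ is squarefree and prime to $M$, and every prime dividing $N_2$ exactly once divides $M$. For $N\le Y$ we then have $|a(N)|=b(N_1)|a(N_2)|$. The sum of $|a(N_2)|N_2^{-1/2-\varepsilon}$ over all such $N_2$ is $O(M^\varepsilon)$. Together with Lemma~\ref{lower}, this gives
\begin{equation}\label{final}
T^{1/2-\varepsilon}\ll\sum_{N\le Y}\frac{|a(N)|}{\sqrt N}\ll C^{1/4}(MY)^{2\varepsilon}.
\end{equation}
By the choice of $T$, we have $C^{1/4}\le T^{1/(2+4\eta)}$, $M\le T^{1/\eta}$ and $Y\le T^{2d+4}$. If $\varepsilon$ is small enough, \eqref{final} therefore implies $T\ll1$. This is false for large $B$, and the proof is complete. \qed

\end{document}
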